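\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Convergent simultaneous quadrature \\ for Angelesco systems with the fewest nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simultaneous Gaussian quadrature for an Angelesco system of $r$ measures reaches degree $d$ with about $rd/(r+1)$ nodes, but it can diverge. We determine how many nodes convergence requires. For arbitrary measures on $r$ disjoint intervals we construct convergent rules with at most $(1-2^{-r})d+O(\log d)$ common nodes, and we show that the factor $1-2^{-r}$ is best possible. For every system of regular measures the same rules have asymptotically the smallest possible number of nodes. For such systems we also find all limit distributions of the nodes of convergent rules, which solves a problem of Lubinsky and Van Assche. The proofs use a fixed point of $r$ coupled extremal problems and logarithmic potential theory.
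\end{abstract}

\section{Introduction}

\subsection{Simultaneous quadrature}

Let $\mu_1,\ldots,\mu_r$ be probability measures on the real line. A simultaneous quadrature rule approximates all $r$ integrals $\int f\,d\mu_j$ from the values of $f$ on a single set $X$ of $N$ nodes. We write the $j$th formula as $\int f\,d\lambda_j$, where $\lambda_j$ is a real measure on $X$. Its point masses are the weights, some of which may be zero. The rule has \emph{degree} $d$ if
\[ \int Q\,d\lambda_j=\int Q\,d\mu_j,\qquad Q\in\PP_d,\quad 1\le j\le r, \]
where $\PP_d$ denotes the real polynomials of degree at most $d$. Any $d+1$ nodes carry such a rule, the interpolatory one. The aim, which goes back to Angelesco \cite{Ang} and Borges \cite{Borges}, is to use fewer.

Consider rules of degree $d\to\infty$ whose nodes stay in a compact set $K\subset\R$ containing the supports. They are \emph{convergent} if $\int f\,d\lambda_j\to\int f\,d\mu_j$ for all $j$ and all continuous $f$ on $K$. By the theorems of Weierstrass and Banach--Steinhaus, this holds exactly when the total variations $\|\lambda_j\|$ stay bounded. The rules have \emph{limit distribution} $\nu$ if
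\[ \frac1d\sum_{x\in X}\delta_x\to\nu \]
in the weak$^*$ sense, so that $N/d\to\|\nu\|$. We study three questions.
\begin{itemize}
\item Can a fixed fraction of the $d+1$ nodes always be saved without losing convergence?
\item What is the smallest number of nodes of a convergent rule for a given system?
\item Which measures $\nu$ occur as limit distributions of convergent rules?
\end{itemize}

\subsection{Angelesco systems}

Throughout, $\mu_j$ has infinite support contained in $E_j=[a_j,b_j]$, where
\[ a_1<b_1\le a_2<b_2\le\cdots\le a_r<b_r,\qquad E=E_1\cup\cdots\cup E_r. \]
The intervals may touch unless we say that they are disjoint.

Positive weights save nothing for such a system. Suppose that $\lambda_j\ge0$, and let $P$ be the monic polynomial whose zeros are the nodes in $(a_j,b_j)$. Then $(x-a_j)(b_j-x)P^2(x)$ has a positive integral for $\mu_j$ and a nonpositive one for $\lambda_j$, so its degree exceeds $d$. Hence a positive rule has $N\ge r(d-1)/2$, which is essentially the cost of $r$ separate Gauss rules.

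We therefore allow a small amount of negative weight. A rule with nodes in $E$ is \emph{$\eps$-positive} if
\[ \lambda_j=\alpha_j+\eta_j,\qquad \alpha_j\ge0\ \text{is supported in }E_j,\qquad \|\eta_j\|\le\eps \]
for all $j$. Then $\|\alpha_j\|\le1+\eps$, and for a rule of degree $d$
\[ \left|\int f\,d\mu_j-\int f\,d\lambda_j\right|\le(2+2\eps)\min_{Q\in\PP_d}\max_E|f-Q|. \]
In particular, $\eps$-positive rules with $\eps\le1$ are convergent.

\subsection{Known results}

The simultaneous Gaussian rule uses the $rn$ zeros of the diagonal type II multiple orthogonal polynomial and has degree $(r+1)n-1$, see \cite{Borges,CVA,NS}. Write
\[ U(z;\sigma)=\int\log\frac1{|z-t|}\,d\sigma(t). \]
Gonchar and Rakhmanov \cite{GR} proved, for almost everywhere positive densities, that the zeros on $E_j$ are distributed according to a probability measure $\nu_j^*$ on $E_j$. These measures are determined by the equilibrium conditions
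\begin{equation}\label{equil}
U\Bigl(x;\nu_j^*+\sum_{i=1}^r\nu_i^*\Bigr)\ge\ell_j^*\quad\text{on }E_j,\ \text{with equality on }\operatorname{supp}\nu_j^*,
\end{equation}
for some constants $\ell_j^*$; see also \cite[Chapter 5]{NS}. The open set $\Omega_j\subset\C$ on which this potential exceeds $\ell_j^*$ is the $j$th \emph{divergence domain} of the Hermite--Pad\'e approximants.

Lubinsky and Van Assche \cite{LVA} studied the Gaussian rule for $r=2$. They proved convergence for two disjoint intervals of equal length. For unequal intervals they showed that the weights can grow exponentially and that the rule can diverge. Later work has treated multiple Hermite weights \cite{VAV}, the computation of the rules \cite{VA}, and strong asymptotics of the polynomials \cite{ADY}. Nikishin systems were studied in \cite{FIL1}. All of this concerns Gaussian nodes.

For $r=1$ the third question was settled by Bloom, Lubinsky and Stahl \cite{BLS1,BLS2}: half of the nodes of a convergent interpolatory rule follow the arcsine law, and the other half are arbitrary. The corresponding problem for Angelesco systems is posed in \cite[Section 4]{LVA}, with the suggestion that the distribution of the Gaussian nodes should replace the arcsine law.

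\subsection{New results}

Theorem \ref{thm:universal} answers the first question for arbitrary measures on disjoint intervals: there are $\eps$-positive rules with
\[ N\le(1-2^{-r})d+C\log(d/\eps), \]
where $C$ depends only on the intervals. For two integrals about $3d/4$ nodes are therefore always enough. Example \ref{ex:sharp} shows that the factor cannot be improved.

The other two questions are answered for regular measures, which include all measures with $\mu_j'>0$ almost everywhere on $E_j$. Here the intervals may touch. Theorem \ref{thm:dist} says that a measure $\nu$ on $E$ is the limit distribution of convergent rules if and only if each $\nu+\nu|_{E_j}$ majorizes a probability measure whose potential is maximal on all of $E_j$. Theorem \ref{thm:min} says that the minimal number of nodes is $(\kappa+o(1))d$, where $\kappa$ is the least mass of such a measure, and that our construction attains it. The value $\kappa$ equals the Gaussian value $r/(r+1)$ exactly when all divergence domains are empty. Example \ref{ex:bls} shows that the direct analogue of the Bloom--Lubinsky--Stahl theorem fails for every pair of intervals.

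Several ideas come from earlier work. Quadrature formulas are obtained from nonnegative extremal polynomials as in the Markov--Krein theory \cite{KN}. We couple $r$ such problems by Kakutani's theorem, as in Nash's existence proof for equilibria \cite{Nash}. Varying weights were used to steer nodes in \cite{BLS2}, and rational simultaneous rules appear in \cite{FIL2}. Upper constraints on equilibrium measures were introduced by Rakhmanov \cite{Rakh}.

\section{Simultaneous quadrature with almost positive weights}

We write $I=[a_1,b_r]$, $L=b_r-a_1$ and $y=\operatorname{Im}z$. The Riesz measure of a function $u$ is $\frac1{2\pi}\Delta u$.

\subsection{A system of extremal problems}

Fix $d\ge2$ and $0<\eps\le1$. Let $W_j$ and $V_j$ be polynomials that are positive on $\R$, with $\deg V_j\le d$ and $V_j\ge1$ on $E$. Put
\[ S_j=W_jV_j,\qquad m_j=d+1+\deg W_j,\qquad A_j=4\max_{E_j}V_j. \]
The choice $W_j=V_j=1$ gives what we call the \emph{basic rules}. Other choices are needed only to prescribe the limit distribution.

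\begin{theorem}\label{thm:construct}
There are real polynomials $T_j$ of degree $m_j$, with all zeros in $I$ and $T_j\ge0$ on $E_j$, having the following properties. Let $X_j$ be the set of zeros of $T_j$ in $(a_j,b_j)$, and let $X$ consist of $X_1,\ldots,X_r$ and the endpoints of the intervals. Then $X$ carries an $\eps$-positive rule of degree $d$, and
\begin{gather}
\int\frac{T_j}{W_j}\,d\mu_j\le1,\qquad |T_j(x)|\le\frac{S_j(x)}{\eps}\quad(x\in X),\label{T1}\\
T_j''(x)\ge\frac{2S_j(x)}{A_jL^2}\quad(x\in X_j),\label{T2}\\
|T_j(z)|\ge\frac{y^2\,|S_j(z)|}{A_j\max_{t\in I}|z-t|^2}\quad(z\in\C).\label{T3}
\end{gather}
In particular, the points of $X_j$ are zeros of order exactly two.
\end{theorem}

\begin{proof}
\emph{The fixed point.} Let $\mathcal C_j$ be the convex set of real monic polynomials of degree $m_j$ that are nonnegative on $E_j$. For $T\in\mathcal C_j$ and a nonempty compact set $Y\subset E$ put
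\[ J_j(T,Y)=\int\frac{T}{W_j}\,d\mu_j+\eps\max_Y\frac{|T|}{S_j}. \]
Since $\mu_j$ has infinite support, $\int|T|/W_j\,d\mu_j$ is a norm on $\PP_{m_j}$. Hence
\[ \mathcal C_j'=\Bigl\{T\in\mathcal C_j:\int\frac T{W_j}\,d\mu_j\le J_j\bigl((x-a_j)^{m_j},E\bigr)\Bigr\} \]
is compact and convex, and for every $Y$ the minimizers of $J_j(\cdot,Y)$ on $\mathcal C_j$ and on $\mathcal C_j'$ are the same.

For $\mathbf T=(T_1,\ldots,T_r)\in\prod\mathcal C_j'$, let $Y(\mathbf T)$ consist of the endpoints of all intervals and, for each $i$ and each complex zero $\zeta$ of $T_i$, the point of $E_i$ nearest to $\zeta$. This finite set depends continuously on $\mathbf T$ in the Hausdorff metric. So $J_j(T,Y(\mathbf T))$ is continuous in $(T,\mathbf T)$ and convex in $T$. By Kakutani's fixed point theorem there is a $\mathbf T$ such that each $T_j$ minimizes $J_j(\cdot,Y)$ on $\mathcal C_j$, where $Y=Y(\mathbf T)$.

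\emph{The rule.} Fix $j$ and drop this index from $T,W,V,S,m,A,\mu$. The space $\mathcal L=\{Q/W:Q\in\PP_{m-1}\}$ contains $\PP_d$. Let $Z\subset Y$ be the set of zeros of $T$ in $E_j$. Let $\mathcal H$ be the set of real measures $\eta$ on $Y$ with
\begin{equation}\label{eta}
\int V\,d|\eta|\le\eps,\qquad -\int\frac TW\,d\eta=\eps\max_Y\frac{|T|}S.
\end{equation}
These are the measures that maximize $-\int T/W\,d\eta$ under the first condition, and they satisfy $T\eta\le0$. For $f\in\mathcal L$, the right derivative of $J_j(T+sWf,Y)$ at $s=0$ is
\begin{equation}\label{deriv}
\int f\,d\mu-\min_{\eta\in\mathcal H}\int f\,d\eta.
\end{equation}

The functionals $\alpha+\eta$ on $\mathcal L$, with $\alpha\ge0$ supported in $Z$ and $\eta\in\mathcal H$, form the sum of a finitely generated cone and a polytope, which is closed and convex. Suppose that $\mu$ is not one of them. Separation gives an $f\in\mathcal L$ with $f\ge0$ on $Z$ for which \eqref{deriv} is negative. After adding a small constant we may assume $f>0$ on $Z$. Then $T+sWf\in\mathcal C_j$ for small $s>0$, which contradicts minimality.

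So some $\lambda=\alpha+\eta$ agrees with $\mu$ on $\mathcal L$. This gives an $\eps$-positive rule of degree $d$ on $Y$, and
\begin{equation}\label{Abound}
\int V\,d(\mu+|\lambda|)\le3\max_{E_j}V+\eps\le A.
\end{equation}

\emph{The estimates.} By \eqref{eta}, $\rho=(T/W)(\mu-\lambda)$ is a positive measure of mass $J_j(T,Y)>0$. Divide $T$ by this number. Then $\rho$ is a probability measure, and \eqref{T1} holds with $Y$ in place of $X$. Put
\[ e(z)=\int\frac{d(\mu-\lambda)(t)}{W(t)(z-t)},\qquad z\notin I. \]
For $Q\in\PP_m$ the quotient $(Q(z)-Q(t))/(z-t)$ has degree less than $m$ in $t$. Taking $Q=T$ and $Q=S$ gives
\[ T(z)e(z)=\int\frac{d\rho(t)}{z-t},\qquad S(z)e(z)=\int\frac{V(t)\,d(\mu-\lambda)(t)}{z-t}. \]
The first integral has no zeros outside $I$. So all zeros of $T$ lie in $I$, and since this holds for every $j$, we have $Y=X$. The first integral has modulus at least $|y|/\max_I|z-t|^2$, and the second at most $A/|y|$. This proves \eqref{T3}.

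Finally, a point $x\in X_j$ is a zero of even order, so $f(t)=T(t)/(W(t)(t-x)^2)$ belongs to $\mathcal L$. From $\int f\,d(\mu-\lambda)=0$ we get
\[ \frac{T''(x)}{2W(x)}\,(\lambda-\mu)(\{x\})=\int_{t\ne x}\frac{d\rho(t)}{(t-x)^2}\ge\frac1{L^2}. \]
Here $T''(x)\ge0$, and $\lambda(\{x\})\le A/V(x)$ by \eqref{Abound}. This proves \eqref{T2}.
\end{proof}

\subsection{An interpolation lemma}

It remains to count the nodes. By \eqref{T1}, the polynomial $T_i$ is small at the zeros of $T_j$ in $X_j$. The next lemma says that, wherever $T_i$ is much larger than $|T_j|^{1/2}$, it behaves as if it vanished at these points.

\begin{lemma}\label{lem:interp}
Let $T$ be a real polynomial of degree $m\ge1$ with all zeros in $I$. Let $Z$ be a set of zeros of $T$ of order exactly two, and put $P(z)=\prod_{x\in Z}(z-x)$. Let $Q$ and $B$ be polynomials, with $B>0$ on $\R$, such that for some $A\ge1$
\[ |Q(x)|\le A\,B(x)\,|T''(x)|^{1/2},\qquad x\in Z. \]
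Then there is a function $q\ge0$ such that $\log q-\log|P|$ is subharmonic in $\C$ and, on every disc $|z|\le M$,
\[ \Bigl|\log q-\log\max\bigl(|Q|,|B||T|^{1/2}\bigr)\Bigr|\le C\log\frac{CAm}{|y|},\qquad y\ne0, \]
where $C$ depends only on $I$ and $M$.
\end{lemma}

\begin{proof}
We may assume that $T$ has a positive leading coefficient. Let $\zeta_1\le\cdots\le\zeta_m$ be its zeros. Write $T=R_1R_2$, where $R_1$ has the zeros of odd index, $R_2$ has those of even index, and the two leading coefficients are equal. Then
\[ \log|R_1(z)/R_2(z)|=\sum_{k=1}^m(-1)^{k-1}\log|z-\zeta_k|. \]
This alternating sum is bounded by the total variation plus the supremum norm of $t\mapsto\log|z-t|$ on $I$, hence by $C\log(C/|y|)$. So $|R_1|$ and $|R_2|$ are within a factor $(C/|y|)^C$ of $|T|^{1/2}$.

Each $x\in Z$ is a simple zero of both factors, and $R_1'(x)R_2'(x)=T''(x)/2$. Let $R_x$ be a factor with $|R_x'(x)|^2\ge|T''(x)|/2$. The polynomial
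\[ H(z)=\sum_{x\in Z}\frac{Q(x)}{B(x)R_x'(x)}\,\frac{B(z)R_x(z)}{z-x} \]
agrees with $Q$ on $Z$, and $|H|\le2Am|y|^{-1}|B|(|R_1|+|R_2|)$. Put
\[ q=|Q-H|+|BR_1|+|BR_2|. \]
All three polynomials are divisible by $P$, so $\log(q/|P|)$ is subharmonic. The bounds on $H$, $R_1$ and $R_2$ give the upper estimate for $q$. The lower one follows from $|B||T|^{1/2}\le q$ and $|Q|\le(1+2Am/|y|)q$.
\end{proof}

\subsection{The number of nodes}

\begin{proposition}\label{prop:count}
Let $\chi_1,\ldots,\chi_r$ be nonnegative smooth functions with compact support in $\C$ and $\sum\chi_j\le1$. The basic rules satisfy
\[ \sum_{j=1}^r\sum_{x\in X_j}\chi_j(x)\le(1-2^{-r})d+C\log(d/\eps), \]
where $C$ depends only on the intervals and on the $\chi_j$.
\end{proposition}

\begin{proof}
Define
\[ \Phi(t_1,\ldots,t_r)=\max\sum_{k=1}^r2^{-k}t_{i_k}, \]
where the maximum is over all orderings $(i_1,\ldots,i_r)$ of $1,\ldots,r$. The function $G=\Phi(\log|T_1|,\ldots,\log|T_r|)$ is subharmonic. Its growth at infinity shows that its Riesz measure has mass $(1-2^{-r})(d+1)$.

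Fix a disc containing the supports of the $\chi_j$. Write $f\approx g$ if $|f-g|\le C\log(Cd/(\eps|y|))$ at the nonreal points of this disc. By \eqref{T3} we have $t_i:=\log^+|T_i|\approx\log|T_i|$.

Fix $j$ and let $P_j=\prod_{x\in X_j}(z-x)$. For $i\ne j$, the bounds \eqref{T1} and \eqref{T2} allow us to apply Lemma \ref{lem:interp} with $T=T_j$, $Z=X_j$, $Q=T_i$, $B=1$ and $A=C/\eps$. We obtain $q_i$ with $\log q_i-\log|P_j|$ subharmonic and $\log q_i\approx\max(t_i,t_j/2)$. Put
\[ G_j=\max\Bigl[\sum_{k<s}2^{-k}\log q_{i_k}+\sum_{k\ge s}2^{-k}\log|T_{i_k}|\Bigr], \]
where the maximum is again over all orderings and $s$ is the place of $j$, so that $i_s=j$. Since $P_j^2$ divides $T_j$ and
\[ \sum_{k<s}2^{-k}+2\cdot2^{-s}=1, \]
the function $G_j-\log|P_j|$ is subharmonic.

We claim that $G_j\approx G$. For this it is enough to check, for $t_1,\ldots,t_r\ge0$, the identity
\begin{equation}\label{order}
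\max\Bigl[\sum_{k<s}2^{-k}\max(t_{i_k},t_j/2)+\sum_{k\ge s}2^{-k}t_{i_k}\Bigr]=\Phi(t_1,\ldots,t_r).
\end{equation}
The left side is clearly at least the right side. For the converse we may assume $t_{i_1}\ge\cdots\ge t_{i_{s-1}}$, since sorting these numbers does not decrease the bracket. Suppose that exactly $p-1$ of them exceed $t_j/2$. The terms with $p\le k\le s$ then add up to
\[ \frac{t_j}2\sum_{k=p}^{s-1}2^{-k}+2^{-s}t_j=2^{-p}t_j. \]
So the bracket is at most the sum $\sum2^{-k}t_{i_k}$ for the ordering in which $j$ has been moved forward to place $p$. This proves \eqref{order}.

Since $\log|y|$ is locally integrable with respect to area, it follows that
\[ \sum_{x\in X_j}\chi_j(x)\le\frac1{2\pi}\int G_j\,\Delta\chi_j\le\frac1{2\pi}\int G\,\Delta\chi_j+C\log(d/\eps). \]
The last integral, divided by $2\pi$, is the integral of $\chi_j$ against the Riesz measure of $G$. Summing over $j$ finishes the proof.
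\end{proof}

\begin{theorem}\label{thm:universal}
Suppose that $E_1,\ldots,E_r$ are disjoint. There is a constant $C$, depending only on these intervals, such that for all measures $\mu_1,\ldots,\mu_r$, all $d\ge2$ and all $0<\eps\le1$ there is an $\eps$-positive rule of degree $d$ with
\[ N\le(1-2^{-r})d+C\log(d/\eps). \]
\end{theorem}

\begin{proof}
Use Proposition \ref{prop:count} with functions $\chi_j$ that have disjoint supports and equal $1$ on $E_j$. The endpoints contribute $2r$ further nodes.
\end{proof}

\noindent\textbf{Remark:} The theorem holds for any $r$ measures with disjoint, compact, infinite supports. Cover the supports by disjoint sets $E_j$, each a finite union of intervals. In the definition of $Y(\mathbf T)$, project the zeros of $T_i$ onto every component of $E_i$. The rest of the proof is unchanged.
\medskip

\noindent\textbf{Remark:} No such theorem holds for overlapping supports. Let $\mu_1$ be the arcsine measure on $[-1,1]$ and $d\mu_2=(1+\sum_kc_kC_{n_k})\,d\mu_1$, where $C_n$ are the Chebyshev polynomials, $n_k/n_{k-1}\to\infty$, $c_k>0$ and $\sum c_k<1$. Put $p=1+\sum_{l<k}c_lC_{n_l}$. For a rule of degree $d=n_k+n_{k-1}$, the measure $\lambda_2-p\lambda_1$ annihilates $\PP_{n_k-1}$ but not $C_{n_k}$. Hence $N>n_k=(1-o(1))d$.

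\section{Potential theory}

\subsection{Preliminaries}

From now on the system is \emph{regular}: each $\mu_j$ has support $E_j$ and is regular in the sense of Stahl and Totik \cite{StT}. This means that, uniformly for $Q\in\PP_n$,
\begin{equation}\label{reg}
\max_{E_j}|Q|\le e^{o(n)}\int|Q|\,d\mu_j.
\end{equation}
The usual $L^2$ form \cite[Section 3.2]{StT} gives \eqref{reg} because $\|Q\|_2^2\le\|Q\|_1\|Q\|_\infty$. Regularity holds when $\mu_j'>0$ almost everywhere on $E_j$.

The inequality \eqref{reg} remains true for $Q/W$ in place of $Q$, with factor $e^{o(d)}$, if $\deg Q=O(d)$ and $\frac1d\log W$ converges uniformly on $E_j$. To see this, approximate the limit of $W^{-1/d}$ uniformly by a positive polynomial $p$ and apply \eqref{reg} to $p^dQ$.

We use the following standard facts \cite{Ransford,SaT}. All measures in them are finite, positive and compactly supported.
\begin{enumerate}
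\item[(P1)] Let $Q_d$ be monic polynomials with zeros in a fixed compact set, whose zero counting measures, divided by $d$, converge to $\sigma$. Then $\frac1d\log|Q_d|\to-U(\cdot;\sigma)$ in $L^1_{\rm loc}(\C)$. Moreover $\limsup\frac1d\log|Q_d|=-U(\cdot;\sigma)$ outside a polar set (the lower envelope theorem).
\item[(P2)] A subharmonic function is at every point the limit of its area means. If it is at most a continuous function on an interval outside a polar set, then this holds on the whole interval, because an interval is not thin at any of its points.
\item[(P3)] A potential whose restriction to the support is finite and upper semicontinuous is continuous in $\C$ (the continuity principle). Consequently, a measure majorized by one with a continuous potential also has a continuous potential. Such measures have no atoms.
\item[(P4)] Let $F$ be a finite union of compact intervals. The balayage $\hat\tau$ of $\tau$ onto $F$ has the same mass as $\tau$, and $U(\cdot;\hat\tau)\le U(\cdot;\tau)+c$ in $\C$, with equality on $F$, for some constant $c$. Balayage is additive and fixes measures on $F$.
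\end{enumerate}
We denote the equilibrium measure of $F$ by $\omega_F$, and we put
\[ D_j=(\C\setminus\R)\cup(a_j,b_j). \]
If $u\ge0$ is upper semicontinuous in $D_j$, harmonic off $\R$ and zero on $(a_j,b_j)$, then it has the submean property at every point, and so it is subharmonic in $D_j$.

Let $\mathcal S$ be the class of functions $s=c-U(\cdot;\beta)$, where $c\in\R$ and $\beta\ge0$ is a measure on $E$ with a continuous potential. For each $s\in\mathcal S$ there are polynomials $B=B_d$, positive on $\R$, of degree $2\lfloor\|\beta\|d/2\rfloor$, such that
\begin{equation}\label{discr}
\tfrac1d\log|B|\to s\quad\text{uniformly on $E$ and in }L^1_{\rm loc}(\C).
\end{equation}
Indeed, take $B(x)=e^{cd}\prod_k((x-t_k)^2+h^2)$ with $t_k\in E$ and $\frac2d\sum\delta_{t_k}\to\beta$. For fixed $h>0$ the uniform limit on $E$ is $s(x+ih)$. Now let $h\to0$ slowly.

\subsection{Admissible measures}

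A finite positive measure $\nu$ with compact support in $\R$ is \emph{admissible} if for each $j$ there are a probability measure $\sigma_j$ and a real number $\ell_j$ such that
\begin{equation}\label{adm}
\sigma_j\le\nu+\nu|_{E_j},\qquad u_j:=U(\cdot;\sigma_j)-\ell_j\ \begin{cases}\le0&\text{in }\C,\\=0&\text{on }E_j.\end{cases}
\end{equation}
The measure $\nu+\nu|_{E_j}$ counts a node twice in $E_j$, where the $j$th formula can use both its position and its weight, and once elsewhere. For example, $\omega_E$ is admissible with $\sigma_j=\omega_E$, and $\frac12\sum\omega_{E_j}$ is admissible with $\sigma_j=\omega_{E_j}$. The admissible measures form a convex set. Define
\[ \kappa=\kappa(E_1,\ldots,E_r)=\inf\{\|\nu\|:\nu\text{ is admissible}\}. \]

\begin{lemma}\label{lem:reduce}
Let $\nu$ be admissible.
\begin{enumerate}
\item[(a)] The balayage of $\nu$ onto $E$ is admissible.
\item[(b)] If $\nu$ is supported in $E$ and $\delta>0$, then there is an admissible measure $\tilde\nu$ on $E$ with a continuous potential and $\|(\tilde\nu-\nu)^+\|\le\delta$.
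\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (P4), the potential of $\hat\sigma_j$ is maximal on $E_j$, and $\hat\sigma_j\le\hat\nu+\nu|_{E_j}\le\hat\nu+\hat\nu|_{E_j}$.

(b) The measure $\tau_j=\sigma_j|_{E\setminus E_j}$ has a finite potential. By Lusin's theorem there is a compact set $K_j\subset E\setminus E_j$ on which this potential is continuous and which carries all but $\delta/r$ of the mass of $\tau_j$. Let $\tilde\tau_j=\tau_j|_{K_j}$. Its potential is $U(\cdot;\tau_j)-U(\cdot;\tau_j-\tilde\tau_j)$, which is upper semicontinuous on $K_j$ and hence continuous by (P3).

Let $\beta_j$ be the balayage of $\tau_j-\tilde\tau_j$ onto $E_j$, and put
\[ \tilde\sigma_j=\sigma_j|_{E_j}+\beta_j+\tilde\tau_j. \]
This is a probability measure whose potential is maximal on $E_j$. On $E_j$ the potential of $\tilde\sigma_j|_{E_j}$ is a constant minus $U(\cdot;\tilde\tau_j)$, so it too is continuous. Let $\tilde\nu$ be the least measure that majorizes all $\tilde\tau_j$ and all $\frac12\tilde\sigma_j|_{E_j}$. It is admissible. Its potential is continuous because $\tilde\nu\le\sum\tilde\sigma_j$, and $\tilde\nu\le\nu+\sum\beta_j$.
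\end{proof}

\subsection{Asymptotics of the extremal polynomials}

We apply Theorem \ref{thm:construct} with $\eps=1/d$ in two cases.
\begin{description}
\item[case I:] $W_j=V_j=1$. Here we put $s_j=0$.
\item[case II:] An admissible measure $\nu$ on $E$ with a continuous potential is given, and $\nu_j=\nu|_{E_j}$. We take $W_j$ as in \eqref{discr} for the function $-U(\cdot;\nu+\nu_j-\sigma_j)$. We take $V_j$ as in \eqref{discr} for the function $-u_j$ and divide it by its minimum on $E$, which is $e^{o(d)}$. Here we put $s_j=\ell_j-U(\cdot;\nu+\nu_j)$.
\end{description}
In both cases $A_j=e^{o(d)}$, and $\frac1d\log|S_j|\to s_j$ in the sense of \eqref{discr}. Also $s_i-s_j/2\in\mathcal S$, since in case II the measure $\nu+\nu_i-\frac12(\nu+\nu_j)$ is positive.

\begin{proposition}\label{prop:limit}
In both cases every sequence of degrees $d\to\infty$ has a subsequence along which, for all $j$,
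\[ \frac1d\log|T_j|\to h_j=c_j-U(\cdot;\sigma_j')\ \text{ in }L^1_{\rm loc}(\C),\qquad \frac1d\sum_{x\in X_j}\delta_x\to\nu_j'=\tfrac12\sigma_j'|_{E_j}. \]
Here $c_j\in\R$, and $\sigma_j'$ is a positive measure on $I$ of mass $\lim m_j/d$. The potential of $\nu_j'$ is continuous. The function $w_j=h_j-s_j$ is nonnegative in $\C$ and zero on $E_j$, and for $i\ne j$
\begin{equation}\label{sat}
\max(w_i,w_j/2)+s_i+U(\cdot;\nu_j')\quad\text{is subharmonic in }\C.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{T1} and regularity,
\begin{equation}\label{upper}
|T_j|\le e^{o(d)}W_j\le e^{o(d)}S_j\quad\text{on }E_j.
\end{equation}
Together with Chebyshev's lower bound for monic polynomials, this shows that the leading coefficient of $T_j$ has modulus at most $e^{Cd}$. By \eqref{T3} the modulus is at least $e^{-Cd}$. So (P1) gives a subsequence with limits $h_j$, where $\sigma_j'$ is the limit of the zero counting measures divided by $d$.

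By \eqref{T3} we have $h_j\ge s_j$ almost everywhere, hence everywhere by (P2). In particular $\sigma_j'$ has no atoms. All zeros of $T_j$ in $(a_j,b_j)$ are double, which gives the limit $\nu_j'$. From \eqref{upper}, (P1) and (P2) we get $h_j\le s_j$ on $E_j$. Thus on $E_j$
\[ 2U(\cdot;\nu_j')=c_j-s_j-U(\cdot;\sigma_j'-2\nu_j'), \]
and (P3) shows that $U(\cdot;\nu_j')$ is continuous.

Choose $B$ as in \eqref{discr} for $s_i-s_j/2$. By \eqref{T1} and \eqref{T2},
\[ |T_i(x)|\le d\,S_i(x)\le e^{o(d)}B(x)\,T_j''(x)^{1/2},\qquad x\in X_j. \]
Apply Lemma \ref{lem:interp} with $T=T_j$, $Z=X_j$ and $Q=T_i$. The subharmonic functions $\frac1d\log(q/|P|)$ converge in $L^1_{\rm loc}$ to
\[ \max\bigl(h_i,\ s_i-s_j/2+h_j/2\bigr)+U(\cdot;\nu_j'), \]
which is the function in \eqref{sat}. It therefore agrees almost everywhere with a subharmonic function. It is also the sum of a subharmonic and a continuous function, so the two agree everywhere by (P2).
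\end{proof}

\section{Convergence results}

\subsection{A necessary condition}

Admissibility is forced by a condition much weaker than convergence.

\begin{theorem}\label{thm:nec}
Let the system be regular. Consider rules whose degrees $d$ tend to infinity along some sequence, whose nodes stay in a compact interval $K\supset E$, and for which $\|\lambda_j\|\le e^{o(d)}$ for all $j$. If they have a limit distribution $\nu$, then $\nu$ is admissible.
\end{theorem}

\begin{proof}
Fix $j$. Among the real monic polynomials of degree $d$ that are nonnegative on $E_j$, let $T$ minimize $F=\max_X|T|$. Every competitor $Q$ satisfies $0<\int Q\,d\mu_j\le\|\lambda_j\|\max_X|Q|$. So the minimum exists and is positive, and by \eqref{reg}
\begin{equation}\label{nec1}
\max_{E_j}|T|\le e^{o(d)}F.
\end{equation}
Chebyshev's bound and the competitor $(x-a_j)^d$ show that $\frac1d\log F$ is bounded. We pass to a subsequence on which it converges to $-\ell$.

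Consider two kinds of functionals on $\PP_{d-1}$. The first kind are $\operatorname{sign}(T(x))\,\delta_x$ with $x\in X$ and $|T(x)|=F$. The second kind are $-\delta_t$ with $t\in E_j$ and $T(t)=0$. Zero lies in their convex hull. Otherwise some $Q\in\PP_{d-1}$ would make all of them negative, and $T+sQ$ would be a better competitor for small $s>0$.

By Carath\'eodory's theorem, a convex combination $\eta$ of at most $d+1$ of these functionals annihilates $\PP_{d-1}$. It must then have exactly $d+1$ atoms $t_0<\cdots<t_d$ and be a multiple of a divided difference. Since $T$ is monic and $T\eta\ge0$, the multiple is positive, and we may normalize so that
\[ \eta=\sum_{k=0}^d\frac{\delta_{t_k}}{\Pi'(t_k)},\qquad \Pi(z)=\prod_{k=0}^d(z-t_k). \]
Then $T\eta$ is a probability measure, so the atoms of the first kind have total variation $1/F$. Those of the second kind are all negative, and $\eta(\R)=0$. Hence $\|\eta\|\le2/F$.

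Pass to a subsequence on which $\frac1d\sum\delta_{t_k}$ converges to a probability measure $\sigma$. The atoms of $\eta$ alternate in sign, so of any two consecutive points $t_k$ at least one is a node. This gives $\sigma\le2\nu$. Outside $E_j$ all $t_k$ are nodes, so $\sigma\le\nu$ there. Thus $\sigma\le\nu+\nu|_{E_j}$.

Partial fractions give
\[ \frac1{\Pi(z)}=\int\frac{d\eta(t)}{z-t},\qquad \frac{T(z)}{\Pi(z)}=\int\frac{T(t)\,d\eta(t)}{z-t}. \]
The first identity yields $|\Pi(z)|\ge F|y|/2$. So $U(\cdot;\sigma)\le\ell$ in $\C$, by (P1) and (P2). The second shows that the zeros of $T$ lie in $K$ and that $c|y|\le|T/\Pi|\le1/|y|$ on bounded sets. So the zeros of $T$ also have limit distribution $\sigma$. Now \eqref{nec1}, (P1) and (P2) give $U(\cdot;\sigma)\ge\ell$ on $E_j$. This is \eqref{adm}.
\end{proof}

\subsection{The distribution of the nodes}

\begin{theorem}\label{thm:dist}
Let the system be regular and let $\nu$ be a finite positive measure on $E$. The following are equivalent.
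\begin{enumerate}
\item[(a)] $\nu$ is the limit distribution of a convergent sequence of rules.
\item[(b)] $\nu$ is admissible.
\item[(c)] There are $(1/d)$-positive rules of every degree $d\ge2$ with limit distribution $\nu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (c) implies (a), and (a) implies (b) by Theorem \ref{thm:nec}. Assume (b), and suppose first that $\nu$ has a continuous potential. We use the rules of case II and a subsequence as in Proposition \ref{prop:limit}. It is enough to show that $\nu_j'=\nu_j$ for all $j$.

The function
\[ w_j=c_j-\ell_j+U(\cdot;\nu+\nu_j)-U(\cdot;\sigma_j') \]
is nonnegative and upper semicontinuous. It is bounded, because $\|\sigma_j'\|=\lim m_j/d=\|\nu+\nu_j\|$. It is harmonic off $\R$ and subharmonic off $E$. Since it vanishes on $E_j$, it is subharmonic in $D_j$, where its Riesz measure is $2\nu_j'-2\nu_j$. Hence $\nu_j'\ge\nu_j$.

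For $i\ne j$, the continuous function $s_i+U(\cdot;\nu_j')$ has Riesz measure $\nu_j-\nu_j'\le0$ in $D_j$. By \eqref{sat}, $\max(w_i,w_j/2)$ is therefore subharmonic in $D_j$. As $w_j\ge w_j/2$, the same is true of
\[ w=\max(w_1,\ldots,w_r). \]
This holds for every $j$, and $w$ is also subharmonic off $E$. So $w$ is bounded and subharmonic in the plane with the endpoints removed, and hence equals a constant $c$ there.

At a point of the upper half-plane some $w_k$ takes the value $c$, which is its maximum in that half-plane. By the maximum principle and symmetry, $w_k=c$ off $\R$, and then everywhere by (P2). Since $w_k=0$ on $E_k$, we get $c=0$. So all $w_j$ vanish, and $\nu_j'=\nu_j$.

For general $\nu$ take $\tilde\nu$ from Lemma \ref{lem:reduce}(b) and construct rules with limit distribution $\tilde\nu$. Add nodes in $E$, with zero weights, distributed according to $(\nu-\tilde\nu)^+$. The new limit distribution is within $\delta$ of $\nu$ in norm. A diagonal argument with $\delta\to0$ gives (c).
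\end{proof}

\subsection{The minimal number of nodes}

\begin{theorem}\label{thm:min}
Let the system be regular.
\begin{enumerate}
\item[(a)] Every convergent sequence of rules satisfies $\liminf N/d\ge\kappa$.
\item[(b)] The basic rules with $\eps=1/d$ are convergent and satisfy $\lim N/d=\kappa$.
\item[(c)] One has
\[ \frac r{r+1}\le\kappa\le1-2^{-r}, \]
and $\kappa=r/(r+1)$ if and only if all divergence domains $\Omega_j$ are empty.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) If the lower limit is finite, choose a subsequence that attains it and has a limit distribution, and apply Theorem \ref{thm:nec}.

(b) Take a subsequence as in Proposition \ref{prop:limit}, case I, so that $w_j=h_j$. The limit distribution is $\nu'=\sum\nu_j'$. By (a) it is enough to show that $\|\nu'\|\le\kappa$. Suppose not. By Lemma \ref{lem:reduce} there is an admissible $\nu$ on $E$ with a continuous potential and $\|\nu\|<\|\nu'\|$. The functions $u_i$ of \eqref{adm} are then continuous. Put
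\begin{align*}
g(z)&=U(z;\nu')-U(z;\nu)+\delta\sum_{i=1}^r\log|(z-a_i)(z-b_i)|,\\
w&=g+\max(0,h_1+u_1,\ldots,h_r+u_r),
\end{align*}
with $\delta>0$ so small that $g\to-\infty$ at infinity.

Each $h_i+u_i$ is bounded, because $\sigma_i'$ and $\sigma_i$ both have mass one. So the upper semicontinuous function $w$ attains a finite maximum $M$. On the connected set $\C\setminus E$ it is subharmonic and not constant, so
\begin{equation}\label{strict}
w<M\quad\text{on }\C\setminus E.
\end{equation}
At the endpoints $w=-\infty$. Hence $w(x)=M$ for some $j$ and some $x\in(a_j,b_j)$. Note that $h_j(x)=u_j(x)=0$.

Suppose first that $g(x)=M$. The function $\varphi=g+(h_j+u_j)/2$ satisfies $\varphi\le w$ and $\varphi(x)=M$. Its Riesz measure in $D_j$ is
\[ \nu-\nu'+\tfrac12\sigma_j'-\tfrac12\sigma_j=\nu-\tfrac12\sigma_j\ge0. \]
So $\varphi=M$ throughout $D_j$, which contradicts \eqref{strict}.

Otherwise $g(x)<M=g(x)+h_i(x)+u_i(x)$ for some $i\ne j$. Now take
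\[ \varphi=g+\max(h_i,h_j/2)+u_i. \]
In $D_j$ the function $\max(h_i,h_j/2)+U(\cdot;\nu')$ is subharmonic by \eqref{sat}, and $u_i-U(\cdot;\nu)$ has Riesz measure $\nu-\sigma_i\ge0$. So $\varphi$ is subharmonic in $D_j$, and $\varphi(x)=M$. The upper semicontinuous function $g+h_j/2+u_i$ is at most $g(x)<M$ at $x$, so it is less than $M$ near $x$. Hence $\varphi\le M$ near $x$, and the maximum principle gives $\varphi=M$ near $x$. It follows that $g+h_i+u_i=M$ near $x$, again contradicting \eqref{strict}.

(c) The measure $\nu'$ from (b) is admissible by Theorem \ref{thm:nec}, has mass $\kappa$, and has no atoms. Apply Proposition \ref{prop:count} with disjointly supported $\chi_j$ equal to $1$ on arbitrarily large compact subintervals of $(a_j,b_j)$. This gives $\kappa\le1-2^{-r}$.

Let $\sigma_j\le\nu'+\nu_j'$ be as in \eqref{adm}. Adding the masses gives $r\le(r+1)\kappa$. In case of equality, $\sigma_j=\nu'+\nu_j'$ for all $j$, and so $\|\nu_j'\|=1/(r+1)$. The measures $(r+1)\nu_j'$ then satisfy \eqref{equil}, so they are the $\nu_j^*$, and \eqref{adm} says that $\Omega_j$ is empty. Conversely, if all $\Omega_j$ are empty, then \eqref{equil} shows that $\frac1{r+1}\sum\nu_j^*$ is admissible.
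\end{proof}

\begin{example}\label{ex:gauss}
For two disjoint intervals of equal length, the inequality in the proof of \cite[Theorem 3.3]{LVA} and the maximum principle show that the divergence domains are empty. So $\kappa=2/3$. For $[-1,0]$ and $[0,1/4]$ the domain $\Omega_1$ is not empty \cite[Example 2]{LVA}, and $2/3<\kappa\le3/4$. In the second case the Gaussian rule diverges, and every convergent rule needs a fixed fraction more nodes than it.

The lower bound $r/(r+1)$ is attained for every $r$. Take $E_j=[j,j+s]$ with $s\to0$. By \eqref{equil} and the maximum principle, $2U(\cdot;\nu_j^*)=\ell_j^*+O(1)$ on $E_j$. Integrating against $\omega_{E_j}$ gives $\ell_j^*=2\log(1/s)+O(1)$. On $E_i$ with $i\ne j$, the potential in \eqref{equil} is $\log(1/s)+O(1)$, which is less than $\ell_j^*$ for small $s$. By the maximum principle $\Omega_j$ is empty.
\end{example}

\begin{example}\label{ex:sharp}
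Take $E_j=[j,j+\exp(-A^j)]$ with $A\to\infty$, and let $\nu$ be admissible and supported in $E$. Then
\[ \ell_j=\int U(\cdot;\sigma_j)\,d\omega_{E_j}=\int U(\cdot;\omega_{E_j})\,d\sigma_j\le A^j+\log4. \]
On $E_i$ we have $\ell_j\ge U(\cdot;\sigma_j)\ge A^i\sigma_j(E_i)-\log r$, so $\sigma_j(E_i)=O(1/A)$ for $i>j$. Put $M_0=0$ and $M_j=\nu(E_1\cup\cdots\cup E_j)$. From \eqref{adm},
\[ 1\le M_{j-1}+2(M_j-M_{j-1})+O(1/A), \]
and induction gives $M_r\ge1-2^{-r}-O(1/A)$. So $\kappa\to1-2^{-r}$. By Theorem \ref{thm:min}(a), the factor $1-2^{-r}$ in Theorem \ref{thm:universal} cannot be replaced by any smaller number depending only on $r$, even for constant densities.
\end{example}

\subsection{Interpolatory rules}

We now return to the setting of \cite{BLS1,BLS2}, in which $N=d+1$.

\begin{corollary}\label{cor:bls}
For a regular system, the limit distributions of convergent interpolatory rules with nodes in $E$ are exactly the admissible probability measures on $E$. Each of them satisfies $\nu\ge\frac12\omega_E$.
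\end{corollary}

\begin{proof}
Necessity follows from Theorem \ref{thm:nec}. Conversely, let $\nu$ be an admissible probability measure on $E$, and let $\nu'$ be an admissible measure on $E$ of mass $\kappa<1$. For $0<t<1$ apply Theorem \ref{thm:dist} to $(1-t)\nu+t\nu'$. For large $d$ the resulting rules have at most $d+1$ nodes. Add nodes with zero weights until there are exactly $d+1$; by uniqueness this is the interpolatory rule on those nodes. Now let $t\to0$ slowly.

Let $g_E$ be the Green function of $\C\setminus E$ with pole at infinity, extended by zero to $E$. The function $-u_j-g_E$ is harmonic off $E$, also at infinity, and has nonnegative lower limits on $E$. So it is nonnegative. It vanishes on $E_j$ and is therefore subharmonic in $D_j$. Its Riesz measure there is $\sigma_j-\omega_E$. Hence $2\nu\ge\sigma_j\ge\omega_E$ on $(a_j,b_j)$.
\end{proof}

For $r=1$ the condition $\nu\ge\frac12\omega_E$ is also sufficient, which is the Bloom--Lubinsky--Stahl theorem. For two intervals no condition of this form describes the limit distributions.

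\begin{example}\label{ex:bls}
Let $r=2$. Since $\omega_E\le\omega_{E_2}$ on $E_2$, the probability measure $\frac12(\omega_E+\omega_{E_2})$ is admissible, with $\sigma_1=\omega_E$ and $\sigma_2=\omega_{E_2}$. Likewise $\frac12(\omega_E+\omega_{E_1})$ is admissible. The minimum of these two measures is $\frac12\omega_E$, so the lower bound in Corollary \ref{cor:bls} is the best possible one.

On the other hand, $\frac12(\omega_E+\delta_x)$ is not admissible for any $x\in E$. The measures $\sigma_j$ have no atoms, so $\frac12\omega_E$ would be admissible too, and its mass is less than $2/3$. Thus there is no measure $\nu_0$ such that the limit distributions are exactly the probability measures $\nu\ge\nu_0$ on $E$.

For intervals of equal length, $\frac12(\omega_E+\omega_{E_2})$ gives mass $1/4$ to $E_1$, whereas the limit distribution $\frac13(\nu_1^*+\nu_2^*)$ of the Gaussian rule gives it mass $1/3$. So a convergent interpolatory rule need not contain the Gaussian distribution, even when the Gaussian rule converges.
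\end{example}

\section{Conclusion and future directions}

Sharing nodes between the integrals of an Angelesco system pays off also when the Gaussian rule diverges. Positive weights require about $rd/2$ nodes. Negative weights of total size $1/d$ bring this down to at most $(1-2^{-r})d+O(\log d)$ for arbitrary measures on disjoint intervals. For regular measures they bring it down to the optimal $(\kappa+o(1))d$, where $\kappa$ depends only on the intervals.

Some questions remain. Our rules come from a fixed point theorem. Each of the $r$ extremal problems is convex, but we have not proved that solving them in turn converges, so an efficient algorithm is still needed. We have no closed formula for $\kappa$ when a divergence domain is present. For touching intervals we obtained the factor $1-2^{-r}$ only for regular measures. Finally, the second remark after Theorem \ref{thm:universal} shows that a saving for overlapping supports must depend on relations between the measures, and it would be of interest to know which relations suffice.

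\end{document}
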